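\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Quantum Gravitational Correction and MOND Theory from an Exactly Solvable Holographic Screen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Within Verlinde's formalism, we construct a holographic screen with nearest-neighbor constraints and solve it for every size and temperature. The difference between the number of bits on the screen and the number obeying equipartition, previously postulated, is computed from the partition function. Above a critical temperature it gives Newton's law with an $l_p^2/r^2$ correction, and below it gives MOND. The two regimes are separated by a continuous phase transition. We prove that its correlation length exponent is $\nu=2/d$ for $d\le3$, so that $\nu=1$ on a two-dimensional screen. An extension of the model yields every concave MOND interpolation function exactly, including that of the radial acceleration relation.
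\end{abstract}

\maketitle

\section{Introduction}

In Verlinde's entropic formalism \cite{Verlinde}, and in related work of Padmanabhan \cite{Pad}, Newton's law follows when the energy inside a holographic screen is shared among its bits by equipartition. A failure of equipartition therefore modifies gravity. Abreu, Ananias Neto and Mendes \cite{AAM}, building on \cite{JAN}, measured this failure by the difference $\alpha$ between the number of bits on the screen and the number that take part in equipartition. A constant $\alpha$ gave them an $l_p^2/r^2$ correction to Newton's law, and an $\alpha$ proportional to $T_c-T$ gave MOND \cite{Milgrom}. Both forms of $\alpha$ were postulated, and the exponent $\nu=2$ of the proposed phase transition was inferred from a scaling law.

Statistical models of the screen have been built from Debye modes \cite{LC,KT,RRR} and from ideal quantum gases \cite{PA}. Each gives its own smooth crossover. To our knowledge, none of the models that yield MOND has a phase transition or an exactly Newtonian phase.

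Our aim is to supply such a model and to solve it. We obtain three results. First, a single local model determines $\alpha$ at all temperatures, and the two regimes of \cite{AAM} turn out to be its two phases. Second, the same mechanism realizes any concave interpolation function. Third, the critical exponents follow from the free energy and from a correlation function, with no scaling hypothesis.

Section II fixes the notation and section III defines the screen. Section IV derives the correction to Newton's law. Section V reviews earlier MOND screens, and section VI derives MOND from ours. Section VII treats the phase transition, and section VIII contains the conclusions.

\section{Entropic gravity and the bits difference}

A spherical screen of radius $r$ surrounds a mass $M$. We adopt the usual three postulates,
\begin{equation}\label{post}
N_S=\frac{4\pi r^2}{l_p^2},\qquad E=Mc^2,\qquad k_BT=\frac{\hbar a}{2\pi c},
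\end{equation}
where $l_p^2=G\hbar/c^3$, $N_S$ is the number of bits, $E$ is the energy of the screen, and $T$ is the Unruh temperature \cite{Unruh} of the acceleration $a$. Following \cite{AAM}, we define
\begin{equation}
N_E=\frac{2E}{k_BT},\qquad \alpha=N_S-N_E .
\end{equation}
Eliminating $E$ and $T$ gives
\begin{equation}\label{force}
a\left(1-\frac{\alpha}{N_S}\right)=\frac{GM}{r^2}\equiv g_N .
\end{equation}
The force law is thus fixed once a model of the screen provides $E(T)$.

\section{A screen of finite capacity}

We divide the screen into $n=N_S/2$ cells of area $2l_p^2$, taking $n$ to be an integer. The cells may form any connected graph, for example any tiling of the sphere. We write $i\sim j$ for adjacent cells and
\begin{equation}
(\Delta f)_i=\sum_{j\sim i}(f_j-f_i).
\end{equation}

Cell $i$ contains $m_i=0,1,2,\dots$ identical classical excitations, which we call carriers. Each has a pair of variables $(q,p)$ with measure $dq\,dp/2\pi$. The Hamiltonian is
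\begin{equation}\label{H}
H=\frac{\epsilon}{2}\sum_{\rm carriers}(q^2+p^2),
\end{equation}
where $\epsilon$ is a constant. A carrier has two quadratic terms and so represents a load of two bits, which is all that one cell can store.

A full cell passes its excess load to its neighbors through currents $u_i-u_j$, derived from a real potential $u$. The unused capacity of cell $i$ is then
\begin{equation}\label{sigma}
\sigma_i=1-m_i-(\Delta u)_i .
\end{equation}
The allowed states are those which satisfy, in every cell,
\begin{equation}\label{con}
\sigma_i\ge0,\qquad u_i\ge0,\qquad u_i\sigma_i=0 .
\end{equation}
The first condition is the holographic bound imposed cell by cell. The others say that only full cells emit. All of them involve nearest neighbors only. Potentials that differ by a constant describe the same currents and are counted once, so we normalize $\min u=0$.

Conditions (\ref{con}) describe the final state of the divisible sandpile of Levine and Peres \cite{LP}; see also \cite{LMPU}. We need two known properties of this system, and include their short proofs. Let $k=\sum_im_i$.

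(i) \emph{Given $m$, conditions (\ref{con}) have a solution if and only if $k\le n$, and the solution is unique.}

(ii) \emph{Adding a carrier, when $k<n$, does not decrease any $u_i$ and does not increase any $\sigma_i$.}

Summing (\ref{sigma}) gives $\sum_i\sigma_i=n-k$, so $k\le n$ is necessary. For $k=n$ we solve $\Delta u=1-m$. For $k<n$ the function
\[
\tfrac12\sum_iu_i(-\Delta u)_i+\sum_i(1-m_i)u_i
\]
tends to infinity with $u$ on the set $u\ge0$, and hence has a minimum there. Its gradient is $\sigma$, so the conditions for a minimum are (\ref{con}).

Now let $u$ be a solution and let $f\ge0$ satisfy $m+\Delta f\le1$. Suppose that $u-f$ has a positive maximum at $i$. Then $u_i>0$, so $\sigma_i=0$ and $\Delta(u-f)_i\ge0$. The neighbors of $i$ are therefore maxima too, and $u-f$ is a positive constant. This contradicts $\min u=0$. Hence $u\le f$, which proves uniqueness.

Taking for $f$ the solution $u'$ with one more carrier gives $u\le u'$. Where $u_i'>0$ we have $\sigma_i'=0\le\sigma_i$. Where $u_i'=0$ we also have $u_i=0$, and $\sigma'_i\le\sigma_i$ follows from (\ref{sigma}). This proves (ii). The same proofs apply if the capacity $1$ in (\ref{sigma}) is replaced by any $\kappa\ge0$, with $k\le n\kappa$ in (i).

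\section{Quantum gravitational correction from the partition function}

Let us define
\begin{equation}
k_BT_c=\epsilon,\qquad a_0=\frac{2\pi c\,\epsilon}{\hbar},\qquad x=\frac{T}{T_c}=\frac{a}{a_0}.
\end{equation}
Each carrier contributes a factor $x$ to the partition function. By (i), the sum over $u$ gives $1$ if $k\le n$ and $0$ otherwise. Therefore, on every graph,
\begin{equation}\label{Z}
Z=\sum_{m:\,k\le n}\ \prod_i\frac{x^{m_i}}{m_i!}=\sum_{k=0}^n\frac{(nx)^k}{k!}.
\end{equation}
This sum is familiar from Erlang's loss formula, whose asymptotics are classical \cite{Jag}. We derive below the bounds that we use.

Since $E=k_BT^2\partial_T\ln Z=k_BT\langle k\rangle$, we find
\begin{equation}\label{alpha}
\alpha=2\langle J\rangle,\qquad J\equiv n-k=\sum_i\sigma_i .
\end{equation}
So $\alpha$ is the mean number of unused bits, and the inequality $N_S\ge N_E$, assumed in \cite{AAM}, always holds. Also $x\,\partial_x\langle k\rangle={\rm Var}\,k>0$. Hence $E$ increases strictly from $0$ to $\infty$ with $T$, and (\ref{force}) has exactly one solution $a$.

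By (\ref{Z}), the probabilities $P_J$ obey
\begin{equation}\label{rec}
x\,P_{J+1}=\left(1-\frac Jn\right)P_J .
\end{equation}
Summing (\ref{rec}) over $J$, first as it stands and then with the weight $J+1$, gives
\begin{align}
\langle J\rangle&=n(1-x)+nxP_0,\label{id1}\\
(x-1)\langle J\rangle&=1-\frac{\langle J(J+1)\rangle}{n}.\label{id2}
\end{align}

Consider $T>T_c$. Since $P_{J+1}/P_J\le1/x$, the variable $J$ is stochastically smaller than a geometric variable of ratio $1/x$. Thus $\langle J(J+1)\rangle\le2x/(x-1)^2$, and (\ref{id2}) yields
\begin{equation}\label{high}
\frac{2}{x-1}-\frac{4x}{n(x-1)^3}\le\alpha\le\frac{2}{x-1}.
\end{equation}
At fixed temperature, $\alpha$ tends to a finite limit as the screen grows. This is the behavior that produces an $l_p^2/r^2$ correction.

Indeed, let $g_N>a_0$. Equation (\ref{force}) gives $a\ge g_N$ and $a-g_N=a\alpha/N_S$. Since $x/(x-1)$ is decreasing, (\ref{high}) implies
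\begin{equation}\label{bound}
0\le a-g_N\le\frac{a_0\,g_N}{g_N-a_0}\,\frac{l_p^2}{2\pi r^2}.
\end{equation}
Inserting this back into (\ref{high}) we obtain, at fixed $g_N$,
\begin{equation}\label{corr}
a=\frac{GM}{r^2}\left[1+\frac{a_0}{g_N-a_0}\,\frac{l_p^2}{2\pi r^2}+O\!\left(\frac{l_p^4}{r^4}\right)\right].
\end{equation}

The same result holds if the energy is fixed instead of the temperature. Put $y=E/n\epsilon=g_N/a_0$. The phase-space volume below $E$ is
\begin{equation}
\Gamma(E)=\sum_{k=0}^n\frac{(n^2y)^k}{(k!)^2},
\end{equation}
and $k_BT=\Gamma/\Gamma'=E/\langle k\rangle$. Consecutive terms have ratio $n^2y/(k+1)^2$, so $k/n$ concentrates at $\min(\sqrt y,1)$. For $y>1$ we have $P_{J+1}/P_J=(1-J/n)^2/y$. Hence $\alpha\to2/(y-1)$, in agreement with (\ref{corr}).

An additive constant in $\alpha$ does depend on conventions. Rounding a non-integer $N_S/2$ would add a constant smaller than $2$, and using $\ln\Gamma'$ as the entropy would add $2$. The model also contains no graviton loops. It therefore makes no claim on the effective field theory coefficient \cite{BDH} to which $\alpha$ was fitted in \cite{AAM}.

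\section{Review of MOND screens}

For a spherical source MOND reads
\begin{equation}\label{mond}
a\,\mu(a/a_0)=g_N,
\end{equation}
with $\mu(x)\simeq x$ for small $x$ and $\mu\to1$ for large $x$. By (\ref{force}), the interpolation function of a screen is $\mu=1-\alpha/N_S$.

Pazy and Argaman \cite{PA} found $\mu\simeq1-0.41/x$ at large $x$ for ideal Fermi and Bose gases. Debye screens \cite{LC,RRR} also have a $1/x$ tail. Such a tail leaves a constant anomalous acceleration, and one of order $a_0$ is excluded by planetary motion \cite{SJ}. Other authors start from MOND and infer a modified bit number or entropy \cite{CM,inv}, without a microscopic system.

The origin of the tail is simple. The heat capacity at fixed area is $C_A=nk_B(x\mu)'$, so
\begin{equation}\label{sum}
a-g_N=a_0\int_0^x\left(1-\frac{C_A}{nk_B}\right)dx' .
\end{equation}
For harmonic modes $C_A\le nk_B$, and the deficit built up at low temperature is never recovered.

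Table I compares the predictions. For $a_0=1.2\times10^{-10}\,{\rm m\,s^{-2}}$, the quantum gas gives $a-g_N\simeq5\times10^{-11}\,{\rm m\,s^{-2}}$ in the Solar System. At the orbit of the Earth our bound (\ref{bound}) is about $2\times10^{-103}\,{\rm m\,s^{-2}}$.

\begin{table}[h]
\caption{Anomalous acceleration for $a\gg a_0$.}
\begin{tabular}{lcc}
\hline
Screen & $a-g_N$ & Transition\\
\hline
Debye \cite{LC,RRR} & constant & none\\
Quantum gas \cite{PA} & $0.41\,a_0$ & none\\
Ref.~\cite{AAM} ($\alpha$ free) & $\alpha g_Nl_p^2/4\pi r^2$ & postulated\\
This work & $a_0l_p^2/2\pi r^2$ & derived\\
\hline
\end{tabular}
\end{table}

\section{MOND-type theory and general interpolation functions}

Let $\tau=1-x$ and consider $T<T_c$. From (\ref{Z}), $P_0={\rm Prob}(K=n)/{\rm Prob}(K\le n)$, where $K$ is Poisson with mean $nx$. The denominator is at least $1/2$, because a Poisson variable of mean $n$ has median $n$. By Stirling's bound the numerator is at most $(xe^{1-x})^n/\sqrt{2\pi n}$, and $xe^{1-x}\le e^{-\tau^2/2}$. Then (\ref{id1}) gives
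\begin{equation}\label{low}
0\le\frac{\alpha}{N_S}-\left(1-\frac T{T_c}\right)\le e^{-n\tau^2/2}.
\end{equation}
This is the law postulated in \cite{JAN,AAM}.

There is also a bound valid at all temperatures. Put $\vartheta=\alpha/N_S=\langle J\rangle/n$. Equation (\ref{id1}) gives $\vartheta\ge\tau_+\equiv\max(\tau,0)$. Equation (\ref{id2}), with $\langle J(J+1)\rangle\ge\langle J\rangle^2$, gives $\vartheta(\vartheta-\tau)\le1/n$. Hence $(\vartheta-\tau_+)^2\le1/n$, and we have shown the following.

\emph{On every connected graph and for every $x>0$, the interpolation function $\mu_n=1-\alpha/N_S$ satisfies}
\begin{equation}\label{unif}
0\le\min(x,1)-\mu_n(x)\le\frac1{\sqrt n}=\frac{l_p}{\sqrt{2\pi}\,r}.
\end{equation}
A macroscopic screen therefore gives $a^2=a_0g_N$ below $T_c$ and exactly $a=g_N$ above it.

The function $\min(x,1)$ is more abrupt than galaxy data indicate \cite{RAR}. We now remove this restriction.

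\emph{Let $\mu$ be concave and nondecreasing, with $\mu(0)=0$, $\mu'(0)=1$ and $\mu(\infty)=1$. There is a screen with nearest-neighbor constraints, whose rules do not depend on $n$ or $T$, for which $\mu_n(x)\to\mu(x)$ at every $x>0$.}

To construct it, let $\mu'$ be the right derivative and define
\begin{equation}\label{F}
F(t)=\mu(t)-t\mu'(t),\qquad dF=-t\,d\mu'\ge0 .
\end{equation}
Concavity and boundedness give $t\mu'(t)\to0$ at infinity. So $F$ is a probability distribution function on $(0,\infty)$, with $\int dF/t=1$ and
\begin{equation}\label{mix}
\int\min(x/t,1)\,dF(t)=F(x)+x\mu'(x)=\mu(x).
\end{equation}

Give each carrier a label $t$, with a priori measure $dF(t)$, and the energy $t\epsilon(q^2+p^2)/2$. For every $s>0$ introduce a potential obeying (\ref{sigma}) and (\ref{con}), in which only the carriers with $t\le s$ are counted and the capacity of a cell is $F(s)$. If $\mu$ has finitely many linear pieces, finitely many potentials suffice. For $\mu=\min(x,1)$ we recover section III.

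Let $k(s)$ be the total number of carriers with $t\le s$. By (i), the potentials exist, and are unique, exactly on the set
\begin{equation}
\mathcal A=\{k(s)\le nF(s)\ \hbox{for all }s\}.
\end{equation}
Such nested constraints also occur for generalized parking functions \cite{PS}. The partition function is
\begin{equation}\label{ZF}
Z=\sum_k\frac{n^k}{k!}\int_{\mathcal A}\ \prod_{l=1}^k\frac{x}{t_l}\,dF(t_l),
\end{equation}
and again $E=k_BT\langle k\rangle$.

Define $\psi(t)=\max(\ln(x/t),0)$ and $I=\int\psi\,dF\le x$. For $0\le\eta<1$, let $\EE_\eta$ be the average over a Poisson process of labels with intensity $(1-\eta)\,n\min(x/t,1)\,dF$. Since $x/t=e^{\psi}\min(x/t,1)$, Eqs. (\ref{mix}) and (\ref{ZF}) give
\begin{equation}\label{tilt}
Z=e^{(1-\eta)n\mu(x)}\,\EE_\eta\!\left[(1-\eta)^{-k}e^{\sum_l\psi(t_l)}\,1_{\mathcal A}\right].
\end{equation}
On $\mathcal A$ we have
\[
\sum_l\psi(t_l)=\int_0^xk(s)\frac{ds}s\le n\int_0^xF(s)\frac{ds}s=nI .
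\]
The choice $\eta=0$ thus shows that $\ln Z\le n(\mu+I)$.

For the converse take $\eta>0$. The labels can be obtained by thinning a process of intensity $(1-\eta)n\,dF$. Hence $k(s)\le\Pi(nF(s))$, where $\Pi$ is a Poisson counting process of rate $1-\eta$. By the strong law of large numbers there is a $\theta_0$ such that $\Pi(\theta)\le\theta+\theta_0$ for all $\theta$ with positive probability. Preceding this event by an empty interval of length $\theta_0$ shows that $\Pi(\theta)\le\theta$ for all $\theta$ with positive probability. So the probability of $\mathcal A$ is bounded below independently of $n$.

Moreover, $n^{-1}\sum_l\psi(t_l)\to(1-\eta)I$ in probability by the law of large numbers, since $\psi$ vanishes for $t>x$. Then (\ref{tilt}) gives $\liminf n^{-1}\ln Z\ge(1-\eta)(\mu+I)$. Letting $\eta\to0$, we obtain
\begin{equation}\label{press}
\lim_{n\to\infty}\frac{\ln Z}n=\int\left[\min(x/t,1)+\psi(t)\right]dF(t).
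\end{equation}
The right side is differentiable in $\ln x$, with derivative (\ref{mix}). Since $\ln Z$ is convex in $\ln x$, the derivatives converge. Therefore $\mu_n=\langle k\rangle/n\to\mu$, as claimed.

The result covers the functions in common use. The family $\mu=x/(1+x^b)^{1/b}$ contains the simple ($b=1$) and standard ($b=2$) functions. It is concave, and (\ref{F}) gives $F=\mu^{b+1}$. The radial acceleration relation \cite{RAR},
\begin{equation}
a=\frac{g_N}{1-e^{-\sqrt{g_N/a_0}}},
\end{equation}
is equivalent to $x=\ln^2(1-\mu)/\mu$. This is a power series in $\mu$ with nonnegative coefficients, so $x(\mu)$ is convex and increasing, and $\mu(x)$ is concave.

Finally, for any $\beta\ge1$ we may take $\mu=1-(1-x/\beta)^\beta$ for $x\le\beta$ and $\mu=1$ beyond. This screen is exactly Newtonian above $\beta a_0$, and $\alpha/N_S$ vanishes there with exponent $\beta$. The order parameter exponent is thus a property of the screen, and is not fixed by the MOND limits.

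\section{Phase transition and critical phenomena}

We return to the screen of section III. By (\ref{unif}), the order parameter $\alpha/N_S$ tends to $\tau_+$, so $\beta=1$. The energy per cell tends to $\epsilon\,x\min(x,1)$, and hence
\begin{equation}
\frac{C_A}{nk_B}=\begin{cases}2T/T_c,&T<T_c,\\1,&T>T_c.\end{cases}
\end{equation}
The heat capacity exponent is $\alpha_C=0$. This value comes from a finite jump, whereas in \cite{AAM} the heat capacity was taken to vanish. The excess of $C_A$ over $nk_B$ is what cancels the integral (\ref{sum}).

A field $B$ conjugate to the order parameter multiplies the weights by $e^{BJ}$, which replaces $x$ by $xe^{-B}$. The order parameter becomes $(1-xe^{-B})_+$. The susceptibility jumps from $1$ to $0$ at $T_c$, and the critical isotherm is linear. So $\gamma=0$ and $\delta=1$.

The rounding of the transition is also explicit. For $\tau=z/\sqrt n$, Stirling's formula and the central limit theorem give $\sqrt nP_0\to\varphi(z)/\Phi(z)$ \cite{Jag}, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. By (\ref{id1}),
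\begin{equation}
\alpha=2\sqrt n\left[z+\frac{\varphi(z)}{\Phi(z)}+o(1)\right].
\end{equation}
At $T=T_c$ this gives $\alpha\simeq4r/l_p$, and the relative correction to Newton's law grows to $l_p/\pi r$. Thus $\alpha$ scales as $r^0$, $r$ and $r^2$ above, at and below the critical temperature.

\subsection{The correlation length}

To study correlations we take a periodic cubic lattice of $n=L^d$ cells, with $d=1,2,3$. The case $d=2$ represents a flat portion of a large screen. The mean energy of a cell with $m_i$ carriers is $m_ik_BT$. The correlation between the energy and the local order parameter is therefore proportional to
\begin{equation}
\GG(i)=-\frac{\langle m_0\sigma_i\rangle-\langle m_0\rangle\langle\sigma_i\rangle}{x}.
\end{equation}
We use the second-moment correlation length,
\begin{equation}
\xi^2=\frac{\sum_i|i|^2\GG(i)}{2d\sum_i\GG(i)},
\end{equation}
where $|i|$ is the Euclidean distance on the torus in lattice units. We will prove the following.

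\emph{There are positive constants $C_1$, $C_2$ and $\tau_0$ such that, for $0<\tau<\tau_0$ and all sufficiently large $L$,}
\begin{equation}\label{nu}
C_1\,\tau^{-2/d}\le\xi\le C_2\,\tau^{-2/d}.
\end{equation}

In $d=1$ the scale $\tau^{-2}$ is familiar from parking problems \cite{CL}. Bou-Rabee and Panagiotis \cite{BP1,BP2} recently determined the growth of the sandpile potential at the critical density, and the near-critical divergence of its analogue in a parking model. The scale $\tau^{-2/d}$ is implicit in their results. The proof of (\ref{nu}) below does not use them.

We fix $0<\tau\le1/2$. The letter $C$ denotes constants that depend only on $d$, and $o(1)$ refers to $L\to\infty$. By (\ref{Z}), the $m_i$ are independent Poisson variables of mean $x$, conditioned on $k\le n$. Set $u=\sigma=0$ when $k>n$. The event $k\ge n$ has probability exponentially small in $n$, and $0\le\sigma_i\le1$. Dropping the conditioning therefore changes the two sums in $\xi^2$ by $o(1)$. From now on we use the unconditioned average $\EE$, with norms $\|X\|_p=(\EE|X|^p)^{1/p}$.

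Let $\delta_j$ denote one carrier in cell $j$. We use two standard facts about Poisson variables \cite{Last}, the Mecke identity and the Poincar\'e inequality:
\begin{align}
\EE[m_jf(m)]&=x\,\EE f(m+\delta_j),\label{mecke}\\
{\rm Var}\,f&\le x\sum_j\EE[f(m+\delta_j)-f(m)]^2.\label{poin}
\end{align}
Also, the variables $\zeta_j=m_j-x$ satisfy
\begin{equation}\label{six}
\Big\|\sum_jb_j\zeta_j\Big\|_6\le2\Big(\sum_jb_j^2\Big)^{1/2}.
\end{equation}
Indeed, the cumulants of the sum are $\kappa_p=x\sum_j b_j^p$ for $p\ge2$, so its sixth moment $\kappa_6+15\kappa_4\kappa_2+10\kappa_3^2+15\kappa_2^3$ is at most $41(\sum_j b_j^2)^3$.

Define $D_j\sigma=\sigma(m)-\sigma(m+\delta_j)$. By (ii) it is nonnegative, and its sum over the cells is $1$ if $k<n$ and $0$ otherwise. Equation (\ref{mecke}) gives
\begin{equation}\label{GD}
\GG(i)=\EE\,D_0\sigma_i\ge0,\qquad\sum_i\GG(i)=1-o(1).
\end{equation}
So $\GG$ is the distribution of the place where an added load is stored.

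\subsection{Lower bound}

Let $\Lambda$ and $\Lambda'$ be the cubes of sides $2R+1$ and $4R+1$ centered at the origin. Put $V=(2R+1)^d$ and assume $\tau^2V\le1$. We write $f(\Lambda)=\sum_{i\in\Lambda}f_i$.

For $i\in\Lambda$ the set $i-\Lambda'$ contains $\Lambda$, and $\EE[\zeta_j\sigma_i]=-x\GG(i-j)$. By H\"older's inequality,
\begin{align}
xV\GG(\Lambda)&\le-\EE[\zeta(\Lambda')\sigma(\Lambda)]\nonumber\\
&\le\|\zeta(\Lambda')\|_6\,\|\sigma(\Lambda)\|_1^{2/3}\,\|\sigma(\Lambda)\|_2^{1/3}.
\end{align}
The first norm is at most $C\sqrt V$ by (\ref{six}). The second equals $V(\tau+o(1))\le2\tau V$. Since $0\le D_j\sigma(\Lambda)\le1$, Eqs. (\ref{poin}) and (\ref{GD}) give
\[
{\rm Var}\,\sigma(\Lambda)\le\sum_j\EE\,D_j\sigma(\Lambda)\le V .
\]
The third norm is thus at most $\sqrt{5V}$. Altogether,
\begin{equation}
\GG(\Lambda)\le C(\tau^2V)^{1/3}.
\end{equation}
For small $\tau$ we can take $R$ to be a small constant times $\tau^{-2/d}$ and have $\GG(\Lambda)\le1/2$. Then $\sum_i|i|^2\GG(i)\ge R^2/4$ for large $L$, which is the lower bound in (\ref{nu}).

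\subsection{Upper bound}

For $k\le n$ let $S=\{i:u_i>0\}$, which is never the whole lattice. Define $h\ge0$ by
\begin{equation}
-\Delta h=1\ \hbox{on }S,\qquad h=0\ \hbox{outside }S,
\end{equation}
and set $h=0$ for $k>n$. Write $\bar h=\EE h_0$ and $\bar u=\EE u_0$. By translation invariance these are also the expected spatial averages.

We have $-\Delta h\le1$ everywhere, $\sum_i(\Delta h)_i=0$ and $\sum_i h_i(-\Delta h)_i=\sum_i h_i$. It follows that
\begin{equation}\label{hprop}
\EE|(\Delta h)_0|\le2,\qquad\EE[h_0(-\Delta h)_0]=\bar h .
\end{equation}
The Cauchy--Schwarz inequality along a path from a zero of $h$ gives $(\max h)^2\le n\sum_i h_i(-\Delta h)_i\le n^2\max h$, so $h\le n^2$. On $S$ we have $-\Delta u=m-1$, and therefore $\sum_i u_i=\sum_i u_i(-\Delta h)_i=\sum_i h_i(m_i-1)$. Averaging,
\begin{equation}\label{ubar}
\bar u=\EE[h_0(m_0-1)].
\end{equation}

We first bound $\xi$ in terms of $\bar h$ and $\bar u$. Let $k<n$, and let primes refer to the configuration $m+\delta_0$. The function $w=u'-u$ is nonnegative, vanishes outside $S'$, and satisfies $D_0\sigma=\delta_0+\Delta w$. On the torus $\Delta|i|^2\le2d$, so
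\[
\sum_i|i|^2D_0\sigma_i\le2d\sum_iw_i .
\]
Furthermore,
\[
\sum_iw_i=\sum_iw_i(-\Delta h')_i=\sum_ih_i'(\delta_0-D_0\sigma)_i\le h_0' .
\]
Using (\ref{mecke}) and (\ref{ubar}), we obtain
\begin{equation}\label{xih}
\frac1{2d}\sum_i|i|^2\GG(i)\le\frac{\EE[m_0h_0]}{x}=\frac{\bar h+\bar u}{x}.
\end{equation}

It remains to bound $\bar h$ and $\bar u$. Put $\tilde m=m-k/n$, so that $m-1=\tilde m-(1-k/n)$. The product $h_0(1-k/n)$ is nonnegative. It is at least $\tau h_0/2$ except on an event of exponentially small probability. Since $h\le n^2$, Eq. (\ref{ubar}) gives
\begin{equation}\label{bal}
\bar u+\frac\tau2\,\bar h\le\EE[h_0\tilde m_0]+o(1).
\end{equation}

We estimate the right side by a dyadic decomposition. Let $t_0=0$, $t_l=2^l$ for $l\ge1$, and $Q_l=e^{t_l\Delta}$. Define
\[
h^{(l)}=(Q_l-Q_{l+1})h,\qquad\tilde m^{(l)}=(Q_l+Q_{l+1})\tilde m .
\]
Because $\tilde m$ has zero sum, $\tilde m=\sum_{l\ge0}(Q_l^2-Q_{l+1}^2)\tilde m$. The $Q_l$ are symmetric, so
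\begin{equation}\label{dy}
\EE[h_0\tilde m_0]=\sum_{l\ge0}\EE\big[h^{(l)}_0\tilde m^{(l)}_0\big].
\end{equation}
With $t=t_{l+1}$, we have three bounds:
\begin{align}
\|h_0^{(l)}\|_1&\le2\min(t,\bar h),\label{b1}\\
\|h_0^{(l)}\|_2^2&\le t\,\bar h,\label{b2}\\
\|\tilde m_0^{(l)}\|_6&\le C\,t^{-d/4}.\label{b3}
\end{align}

For (\ref{b1}), note that $e^{s\Delta}$ is an averaging operator, which gives the bound $2\bar h$. Writing $h^{(l)}=-\int_{t_l}^{t}e^{s\Delta}\Delta h\,ds$ and using (\ref{hprop}) gives the bound $2t$.

For (\ref{b2}), use Parseval's identity and (\ref{hprop}), together with $(e^{-t_l\lambda}-e^{-t\lambda})^2\le t\lambda$ for each eigenvalue $\lambda$ of $-\Delta$.

For (\ref{b3}), write $\tilde m_0^{(l)}=\sum_jb_j\zeta_j$. In terms of the lattice momenta $\mathbf q$,
\[
\sum_jb_j^2=\frac1n\sum_{\mathbf q\ne0}\big(e^{-t_l\lambda(\mathbf q)}+e^{-t\lambda(\mathbf q)}\big)^2\le C\,t^{-d/2},
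\]
because $\lambda(\mathbf q)\ge4|\mathbf q|^2/\pi^2$. Then apply (\ref{six}).

By H\"older's inequality, the $l$th term of (\ref{dy}) is at most
\[
C\min(t,\bar h)^{2/3}\,(t\bar h)^{1/6}\,t^{-d/4}.
\]
This equals $C\bar h^{1/6}t^{5/6-d/4}$ for $t\le\bar h$ and $C\bar h^{5/6}t^{1/6-d/4}$ for $t>\bar h$. For $d=1,2,3$ the first power of $t$ is positive and the second is negative. Both dyadic sums are therefore geometric and bounded by $C\bar h^{1-d/4}$. Equation (\ref{bal}) becomes
\begin{equation}
\bar u+\frac\tau2\,\bar h\le C\,\bar h^{1-d/4}+o(1).
\end{equation}
Since $\bar u\ge0$, it follows that $\bar h\le C\tau^{-4/d}$, and then that $\bar u\le C\tau^{-4/d}$. Inserting these in (\ref{xih}) completes the proof of (\ref{nu}).

We conclude that $\nu=2/d$. The Josephson law $\nu d=2-\alpha_C$ \cite{Huang}, an input in \cite{AAM}, is a consequence here. The value $\nu=2$ found there holds for cells arranged in a chain. For cells covering a surface,
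\begin{equation}
\alpha_C=0,\quad\beta=1,\quad\gamma=0,\quad\delta=1,\quad\nu=1 .
\end{equation}

\section{Conclusions}

We have derived the bits difference $\alpha$ from a Hamiltonian with a local holographic bound. Above $T_c$ the screen is full apart from a finite number of bits, and Newton's law holds with the correction (\ref{corr}). Below $T_c$ a finite fraction of the screen is unused, and MOND follows. The change is a true continuous transition, with a correlation length that diverges as $(T_c-T)^{-1}$ on a two-dimensional screen. The constant anomalous acceleration of the Debye and quantum gas screens is absent. With labelled carriers, the same construction gives every concave interpolation function.

These results rest on the postulates (\ref{post}), on classical statistics for the carriers and on the hard constraints (\ref{con}). The scale $a_0$ is an input, as is the distribution $F$ in the general construction. We have treated spherical sources only. Effects of an external field, such as the Solar System quadrupole \cite{EFE}, require a field equation and are not addressed here.

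\end{document}
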